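\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the growth law for random walks\\ with self-blocking immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent random walkers enter $\Z$ at the origin, at a constant rate but only while that site is empty. Birkner and Sun proved that their number is almost surely asymptotic to $c\sqrt t\log t$, and found their macroscopic profile. We give a short, self-contained proof of both results for all centred walks of finite variance. The growth law follows from two product supermartingales indexed by the order of birth, with no coupling and no auxiliary particle system.
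\end{abstract}

\section{Introduction: model and results}

In the system of \emph{random walks with self-blocking immigration} (RWSBI), particles are born at the origin of $\Z$ and then move forever as independent continuous-time random walks. Each walk jumps at rate $1$, and its steps have a law $(a_x)_{x\in\Z}$ satisfying
\begin{equation}\label{kernel}
\sum_x xa_x=0,\qquad \sigma^2:=\sum_x x^2a_x\in(0,\infty).
\end{equation}
Births are governed by a Poisson clock of rate $\gamma>0$. A ring creates a particle if the origin is empty, and has no effect otherwise. Initially there are no particles. We write $\eta_x(t)$ for the occupation number of $x$ at time $t$, and $N(t):=\sum_x\eta_x(t)$. We normalize the lattice so that the support of $(a_x)$ generates $\Z$; see Remark~\ref{rem:discuss}.

The more particles have been born, the less often the origin is empty, so the system regulates its own growth. If $\eta_0(t)$ were Poisson distributed, the mean density would solve
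\begin{equation}\label{heat}
\partial_t\rho_x(t)=\sum_y a_{x-y}\big(\rho_y(t)-\rho_x(t)\big)+\gamma\one_{\{x=0\}}e^{-\rho_0(t)},\qquad \rho_x(0)=0.
\end{equation}
This is the Poisson ansatz of \cite{B03,BS17}. The total mass that it predicts satisfies (see Appendix~\ref{S:heat})
\begin{equation}\label{R}
R(t):=\sum_x\rho_x(t)=\gamma\int_0^te^{-\rho_0(s)}\,ds\;\sim\; m\sqrt t\log t,
\qquad m:=\sigma\sqrt{2/\pi},
\end{equation}
as $t\to\infty$. Birkner and Sun \cite[Theorems 1.1 and 1.2]{BS17} showed that the ansatz gives both the correct mass and the correct profile.

\begin{teo}\label{T:growth}
Almost surely, $N(t)/R(t)\to1$ as $t\to\infty$. Equivalently, $N(t)\sim m\sqrt t\log t$.
\end{teo}

\begin{teo}\label{T:shape}
Let $f:\R\to\R$ be bounded and continuous. Almost surely,
\begin{equation}\label{shape}
\lim_{t\to\infty}\frac1{\sigma\sqrt t\log t}\sum_x\eta_x(t)f\Big(\frac x{\sigma\sqrt t}\Big)=\int_\R f(y)\tilde\rho(y)\,dy,
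\qquad \tilde\rho(y):=\frac1{\sqrt{2\pi}}\int_{|y|}^\infty e^{-z^2/2}\,dz.
\end{equation}
\end{teo}

Our contribution is a simpler proof of these theorems. We replace the deterministic density $\rho_0(s)$ by a random quantity $h(s)$, which is essentially the sum of the return probabilities of the particles actually born, each evaluated at the particle's age. Although the birth times depend on the walks, a martingale argument compares vacancy at the origin with $e^{-h}$ in both directions. This keeps $h(s)$ near $\frac12\log t$ on average over $[0,t]$, and one convolution recovers $N$ from $h$.

\begin{rmk}\label{rem:discuss}
1.\ The normalization of the lattice costs no generality, and is implicit in the local limit theorem used in \cite{BS17}. If the steps generate $d\Z$, dividing all positions by $d$ preserves $N$ and $R$ and replaces $\sigma$ by $\sigma/d$. Thus $N(t)/R(t)\to1$ under \eqref{kernel} alone, while $m$ and the limit in \eqref{shape} must be divided by $d$.

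\smallskip\noindent
2.\ The model was proposed by Wakolbinger as a simplified version of the Palm distribution of a branching system in which only solitary particles branch; see \cite{B03,BS19}. The first rigorous bound, $N(t)=o(t^{1/2+\eps})$ in probability for every $\eps>0$, is \cite[Prop.~8]{B03}. For simple random walk, Krapivsky and Stefanovic \cite[Sect.~3.2]{KS14} also derived the growth rate of the mean heuristically.
\end{rmk}

\begin{rmk}[Relation to earlier arguments]
The only earlier proof known to us is that of \cite{BS17}, which compares RWSBI with Poisson systems of walks. Its lower bound needs centred moments of arbitrarily high order for the vacant time, a coupling of two walks built on invariance principles, and a joint construction of three particle systems. It also uses an expansion of $\rho_0(t)$ up to $o(1)$, obtained from sub- and supersolutions and a Tauberian theorem. None of these steps is needed here, and we use no result of \cite{B03,BS17}.

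Two ideas do have counterparts in \cite[Sect.~3]{BS17}: discarding a negligible class of births in the upper bound, and proving the profile along a sequence of times before interpolating. Lemma~\ref{L:mass} below is a rigorous form of the heuristic in \cite{KS14} that the mass is $2m\sqrt t$ times the density at the origin. The remaining tools are classical: Wald-type martingales, the maximum principle for potentials, and Abel's method of inverting a convolution with $t^{-1/2}$.
\end{rmk}

Section~\ref{S:tools} constructs the process, defines $h$ and proves three elementary lemmas. The two halves of Theorem~\ref{T:growth} are proved in Sections~\ref{S:ub} and~\ref{S:lb}, and Theorem~\ref{T:shape} is deduced in Section~\ref{S:shape}. Appendix~\ref{S:heat} derives \eqref{R} from Lemma~\ref{L:mass}.

\section{Birth times and their potential}\label{S:tools}

Let $X,X^1,X^2,\dots$ be independent right-continuous copies of the walk started at $0$, and let $\Pi$ be an independent Poisson process of rate $\gamma$. Let $\tau_1$ be the first point of $\Pi$. For $i\ge2$, let $\tau_i$ be the first point $u>\tau_{i-1}$ of $\Pi$ such that $X^j(u-\tau_j)\ne0$ for all $j<i$, with $\tau_i=\infty$ if there is none. Placing particle $i$ at $X^i(t-\tau_i)$ for $t\ge\tau_i$ gives RWSBI, and $N(t)=\#\{i:\tau_i\le t\}<\infty$.

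Given the history of the system up to time $s$, the particles then present continue as independent walks. Births occur at rate $\gamma\one_{\{\eta_0(s-)=0\}}$, so every non-negative left-continuous process $H$ adapted to this history satisfies
\begin{equation}\label{rate}
\E\sum_{\tau_i\le t}H(\tau_i)=\gamma\int_0^t\E\big[H(s)\one_{\{\eta_0(s)=0\}}\big]\,ds.
\end{equation}

Write $p_x(t):=\P(X(t)=x)$ and $\kappa:=(2\pi\sigma^2)^{-1/2}$, so that $m=1/(\pi\kappa)$. We use the local limit theorem in the form
\begin{equation}\label{llt}
p_0(t)\sim\kappa/\sqrt t,\qquad \sup_xp_x(t)\to0\qquad(t\to\infty).
\end{equation}
(Indeed, $p_x(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-ixz-t\psi(z)}dz$ with $\psi(z)=\sum_ya_y(1-e^{iyz})$. Here $\psi(z)\sim\sigma^2z^2/2$ at $0$, and $z^{-2}\operatorname{Re}\psi(z)$ is bounded away from $0$ on $0<|z|\le\pi$. Rescale $z$ by $\sqrt t$ and use dominated convergence.)

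Since $p_0$ need not be monotone, we work with
\[
q(t):=\min\Big\{\kappa/\sqrt t,\ \min_{0\le s\le t}p_0(s)\Big\},\qquad q(0):=1.
\]
This function is positive, continuous and non-increasing, with $q\le p_0$ and $q(t)\sim\kappa/\sqrt t$. As $\int_0^1(v(1-v))^{-1/2}dv=\pi$, dominated convergence gives
\begin{equation}\label{Qk}
Q(t):=\int_0^tq(s)\,ds\sim2\kappa\sqrt t,\qquad
k(t):=\int_0^tq(t-s)q(s)\,ds\to\pi\kappa^2,
\end{equation}
and $0<k(t)\le\pi\kappa^2$ for all $t>0$.

The \emph{potential} of a locally finite measure $\mu$ on $[0,\infty)$ is $h_\mu(s):=\int_{[0,s]}q(s-u)\,\mu(du)$. By Fubini's theorem,
\begin{equation}\label{abel}
\int_0^tq(t-s)h_\mu(s)\,ds=\int_{[0,t]}k(t-u)\,\mu(du).
\end{equation}
Our main object is the potential of the counting measure $dN$ of the birth times,
\[
h(s):=\sum_{\tau_i\le s}q(s-\tau_i).
\]

We now state the three lemmas. The first deals with the dependence between birth times and walks. For a measurable function $F(u,\zeta)$ of a time $u$ and a path $\zeta$, put $\bar F(u):=\E F(u,X)$.

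\begin{lem}\label{L:wald}
Fix $t$, and let $F(u,\zeta)$, $0\le u\le t$, be bounded and measurable.
\begin{itemize}
\item[\rm(i)] If $F\ge0$ and $\bar F\le1$, then $\E\prod_{\tau_i\le t}F(\tau_i,X^i)\le1$.
\item[\rm(ii)] In general, $\E\big[\big(\sum_{\tau_i\le t}(F(\tau_i,X^i)-\bar F(\tau_i))\big)^2\big]\le\|F\|_\infty^2\,\E N(t)$.
\end{itemize}
\end{lem}

The second lemma is deterministic, and bounds the mass of a measure in terms of its potential. Throughout, ``$\le t^{b+o(1)}$'' means ``$O(t^{b+\eps})$ as $t\to\infty$, for every $\eps>0$''.

\begin{lem}\label{L:mass}
There is a function $c(t)\sim2m\sqrt t$ such that the following hold for every locally finite measure $\mu$ on $[0,\infty)$.
\begin{itemize}
\item[\rm(i)] For all $t>0$ and $L\ge0$,
\[
\mu([0,t])\le L\,c(t)+e^{-L}\int_{[0,t]}e^{h_\mu}\,d\mu.
\]
\item[\rm(ii)] If $\int_0^te^{-\alpha h_\mu(s)}ds\le t^{1-b+o(1)}$ for some $\alpha,b>0$, then
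\[
\liminf_{t\to\infty}\frac{\mu([0,t])}{\sqrt t\log t}\ge\frac{2mb}\alpha.
\]
\end{itemize}
\end{lem}

Both parts tolerate an error of a factor $t^{o(1)}$ in the integrals. By the third lemma, first moments of these integrals therefore suffice for almost sure results.

\begin{lem}\label{L:as}
Let $Y$ be a non-negative, non-decreasing process with $\E Y(t)\le t^{b+o(1)}$, where $b>0$. Then almost surely $Y(t)\le t^{b+o(1)}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:wald}]
Reveal the whole clock, and then the whole paths one at a time: let $\mathcal G_n$ be generated by $\Pi,X^1,\dots,X^n$. By construction $\tau_i$ is $\mathcal G_{i-1}$-measurable, while $X^i$ is independent of $\mathcal G_{i-1}$. Hence
\[
\E\big[F(\tau_i,X^i)\mid\mathcal G_{i-1}\big]=\bar F(\tau_i)\qquad\text{on }\{\tau_i\le t\}.
\]
The product in (i), restricted to $i\le n$, is thus a non-negative supermartingale in $n$ started at $1$. The terms $\one_{\{\tau_i\le t\}}(F(\tau_i,X^i)-\bar F(\tau_i))$ in (ii) are martingale differences, hence orthogonal, with second moments at most $\|F\|_\infty^2\P(\tau_i\le t)$. As $N(t)<\infty$, both claims follow from Fatou's lemma.
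\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:mass}]
(i) Let $A:=\{u\in[0,t]:h_\mu(u)\le L\}$. Markov's inequality bounds $\mu([0,t]\setminus A)$ by the second term, so it remains to bound $\mu(A)$.

Let $\nu$ be the restriction of $\mu$ to $A$. We claim that $h_\nu(s)\le L$ for every $s\ge0$. Since $q$ is non-increasing, every $v\in A\cap[0,s]$ satisfies
\[
\int_{[0,v]}q(s-u)\,\nu(du)\le\int_{[0,v]}q(v-u)\,\mu(du)=h_\mu(v)\le L.
\]
Take for $v$ the largest element of $A\cap[0,s]$, or let $v$ increase to the supremum if it is not attained. This proves the claim, which is trivial when the set is empty.

Now apply \eqref{abel} to $\nu$ at time $t+\sqrt t$. It gives
\[
\mu(A)\inf_{v\ge\sqrt t}k(v)\le L\,Q(t+\sqrt t).
\]
So we may take $c(t):=Q(t+\sqrt t)/\inf_{v\ge\sqrt t}k(v)$, which is asymptotic to $2m\sqrt t$ by \eqref{Qk}.

(ii) Fix $0<\beta<b/\alpha$. The set $B:=\{s\in[0,t]:h_\mu(s)<\beta\log t\}$ has Lebesgue measure $|B|\le t^{\alpha\beta+1-b+o(1)}=o(t)$. Monotonicity of $q$ gives $\int_Bq(t-s)\,ds\le Q(|B|)=o(\sqrt t)$. By \eqref{abel} and $k\le\pi\kappa^2$,
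\[
\pi\kappa^2\mu([0,t])\ge\big(Q(t)-Q(|B|)\big)\beta\log t\sim2\kappa\beta\sqrt t\log t.
\]
Divide by $\pi\kappa^2$ and let $\beta\uparrow b/\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:as}]
By Markov's inequality, $\sum_n\P\big(Y(2^n)>2^{n(b+\eps)}\big)<\infty$ for each $\eps>0$. Apply the Borel--Cantelli lemma, and use monotonicity between consecutive powers of $2$.
\end{proof}

\section{Upper bound in Theorem~\ref{T:growth}}\label{S:ub}

The idea is that births are rare while $h$ is large. Fix $s$ and take
\[
F(u,\zeta):=e^{q(s-u)}\one_{\{\zeta(s-u)\ne0\}},\qquad 0\le u\le s.
\]
Then $\bar F(u)=e^{q(s-u)}(1-p_0(s-u))\le1$, because $q\le p_0$. Lemma~\ref{L:wald}(i) yields
\begin{equation}\label{first}
\E\big[e^{h(s)}\one_{\{\eta_0(s)=0\}}\big]\le1.
\end{equation}
The process $h$ is continuous apart from a jump of size $1$ at each birth. Hence \eqref{rate}, with $H(s)=e^{1+h(s-)}$, gives
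\begin{equation}\label{expmom}
\E\int_{[0,t]}e^h\,dN\le e\gamma t.
\end{equation}
By Lemma~\ref{L:as}, the integral is almost surely at most $t^{1+o(1)}$. Lemma~\ref{L:mass}(i) with $L=(\frac12+\eps)\log t$ now shows that almost surely
\[
N(t)\le\big(1+2\eps+o(1)\big)m\sqrt t\log t+t^{1/2-\eps+o(1)}.
\]
Since $\eps>0$ is arbitrary, $\limsup_{t\to\infty}N(t)/(\sqrt t\log t)\le m$ almost surely. \qed

\medskip
For later use, take $L=\frac12\log t$ in Lemma~\ref{L:mass}(i) and then take expectations. By \eqref{expmom},
\begin{equation}\label{mean}
\E N(t)\le\big(m+o(1)\big)\sqrt t\log t.
\end{equation}

\section{Lower bound in Theorem~\ref{T:growth}}\label{S:lb}

The idea is to look a fixed time $r$ ahead. If $h(s)$ is small, the particles present at time $s$ have a fair chance of all missing the origin at time $s+r$. In that case either the origin is empty at time $s+r$, or a particle was born in between. By \eqref{mean} both events are rare, so $h(s)$ is rarely small.

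Fix $\theta>1$. By \eqref{llt} and $q\sim p_0$, we can choose a constant $r$ so large that
\begin{equation}\label{r}
\delta:=\sup_xp_x(r)<1\qquad\text{and}\qquad p_0(v)\le\theta(1-\delta)q(v)\quad\text{for all }v\ge r.
\end{equation}
Let $g(x):=p_{-x}(r)$ and
\[
W(s):=\prod_{\tau_i\le s}\big(1-g(X^i(s-\tau_i))\big)>0.
\]
Given the history up to time $s$, this is the probability that no particle born by time $s$ is at the origin at time $s+r$. The alternative described above gives
\[
\E W(s)\le\P\big(\eta_0(s+r)=0\big)+\E\big[N(s+r)-N(s)\big].
\]
Integrate over $s$. The first term is handled by \eqref{rate} with $H=1$, and each birth contributes at most $r$ to the integral of the second. Thus
\begin{equation}\label{W}
\int_0^t\E W(s)\,ds\le(\gamma^{-1}+r)\,\E N(t+r).
\end{equation}

Next we compare $W$ with $h$. The Chapman--Kolmogorov equation gives $\E g(X(v))=p_0(v+r)$. Since $0\le g\le\delta$, it follows from \eqref{r} and $q(v+r)\le q(v)$ that
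\[
\E\frac1{1-g(X(v))}\le1+\frac{p_0(v+r)}{1-\delta}\le1+\theta q(v)\le e^{\theta q(v)},\qquad v\ge0.
\]
Lemma~\ref{L:wald}(i) therefore applies to $F(u,\zeta):=e^{-\theta q(s-u)}/\big(1-g(\zeta(s-u))\big)$, and yields the counterpart of \eqref{first}:
\begin{equation}\label{second}
\E\big[e^{-\theta h(s)}/W(s)\big]\le1.
\end{equation}
By the Cauchy--Schwarz inequality, followed by \eqref{second}, \eqref{W} and \eqref{mean},
\[
\E\int_0^te^{-\theta h(s)/2}\,ds
\le\Big(\int_0^t\E\frac{e^{-\theta h(s)}}{W(s)}\,ds\Big)^{1/2}\Big(\int_0^t\E W(s)\,ds\Big)^{1/2}
\le t^{3/4+o(1)}.
\]
By Lemma~\ref{L:as}, almost surely $\int_0^te^{-\theta h(s)/2}ds\le t^{3/4+o(1)}$. Lemma~\ref{L:mass}(ii) with $\alpha=\theta/2$ and $b=1/4$ gives
\[
\liminf_{t\to\infty}\frac{N(t)}{\sqrt t\log t}\ge\frac m\theta\qquad\text{almost surely.}
\]
Let $\theta\downarrow1$ along a sequence. Together with Section~\ref{S:ub} and \eqref{R}, this proves Theorem~\ref{T:growth}. \qed

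\section{Proof of Theorem~\ref{T:shape}}\label{S:shape}

Theorem~\ref{T:growth} determines the empirical law of the birth times, and Lemma~\ref{L:wald}(ii) lets us average over the walks. Write
\[
S(t):=\sum_x\eta_x(t)f\Big(\frac x{\sigma\sqrt t}\Big)=\sum_{\tau_i\le t}f\big(U_t(\tau_i,X^i)\big),
\qquad U_t(u,\zeta):=\frac{\zeta(t-u)}{\sigma\sqrt t},
\]
and put $t_n:=n^3$. For any uniformly bounded sequence of measurable functions $F_n$,
\begin{equation}\label{lln}
\frac1{N(t_n)}\sum_{\tau_i\le t_n}\big(F_n(\tau_i,X^i)-\bar F_n(\tau_i)\big)\to0\qquad\text{almost surely.}
\end{equation}
Indeed, by Lemma~\ref{L:wald}(ii) and \eqref{mean}, the sum divided by $\sqrt{t_n}$ has second moment $O(n^{-3/2}\log n)$, which is summable. Moreover $N(t_n)\ge\sqrt{t_n}$ eventually, by Theorem~\ref{T:growth}. We apply \eqref{lln} twice.

\medskip\noindent
\emph{Convergence along $(t_n)$.} Take $F_n:=f(U_{t_n})$. Let $Z$ be standard normal and define the continuous function $\varphi(v):=\E f(\sqrt{1-v}\,Z)$ on $[0,1]$. If $v_n\to v$ in $[0,1]$, then $U_{t_n}(v_nt_n,X)$ converges in law to $\sqrt{1-v}\,Z$. For $v<1$ this is the central limit theorem, and for $v=1$ the second moment tends to $0$. Hence $\bar F_n(vt_n)\to\varphi(v)$ uniformly in $v\in[0,1]$.

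By Theorem~\ref{T:growth}, almost surely $N(vt)/N(t)\to\sqrt v$ for all $v\in[0,1]$. So the empirical law of the points $\tau_i/t$ with $\tau_i\le t$ converges weakly to $dv/(2\sqrt v)$. With \eqref{lln}, this gives
\begin{equation}\label{sub}
\frac{S(t_n)}{N(t_n)}\to I:=\int_0^1\varphi(v)\frac{dv}{2\sqrt v}\qquad\text{almost surely.}
\end{equation}

\noindent
\emph{Interpolation.} Let $D_n:=\sup_{t_n\le t<t_{n+1}}|f(U_t)-f(U_{t_n})|$, which is measurable because paths are right-continuous. For $u\le t_n$ we have $\|U_{t_n}(u,X)\|_2\le1$, and Doob's $L^2$ inequality gives
\[
\Big\|\sup_{t_n\le t<t_{n+1}}|U_t(u,X)-U_{t_n}(u,X)|\Big\|_2
\le2\sqrt{\frac{t_{n+1}-t_n}{t_n}}+1-\sqrt{\frac{t_n}{t_{n+1}}}=:\eps_n\to0.
\]
By Chebyshev's inequality, for every $K>0$,
\[
\sup_{u\le t_n}\bar D_n(u)\le\sup_{|y|\le K,\ |y'-y|\le\sqrt{\eps_n}}|f(y')-f(y)|+2\|f\|_\infty(K^{-2}+\eps_n).
\]
Letting $n\to\infty$ and then $K\to\infty$ shows that the left side tends to $0$. Now use \eqref{lln} for $D_n$, together with $N(t_{n+1})/N(t_n)\to1$. Almost surely,
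\[
\sup_{t_n\le t<t_{n+1}}|S(t)-S(t_n)|\le\sum_{\tau_i\le t_n}D_n(\tau_i,X^i)+\|f\|_\infty\big(N(t_{n+1})-N(t_n)\big)=o\big(N(t_n)\big).
\]
Hence \eqref{sub} extends to $S(t)/N(t)\to I$ as $t\to\infty$.

\medskip\noindent
\emph{Identification of the limit.} By Theorem~\ref{T:growth}, the limit in \eqref{shape} exists and equals
\[
\sqrt{\frac2\pi}\,I=\int_\R f(y)\bigg[\frac1{2\pi}\int_0^1\frac{e^{-y^2/(2(1-v))}}{\sqrt{v(1-v)}}\,dv\bigg]dy.
\]
The substitution $v=\cos^2\omega$ and symmetry about $\pi/2$ turn the bracket into $\frac1{2\pi}\int_0^\pi e^{-y^2/(2\sin^2\omega)}d\omega$. This is the standard Gaussian measure of the half-plane $\{(z_1,z_2):z_2>|y|\}$ computed in polar coordinates, as in \cite{C91}. It therefore equals $\tilde\rho(y)$. \qed

\appendix
\section{Total mass of the semilinear heat equation}\label{S:heat}

We prove \eqref{R} by applying Lemma~\ref{L:mass} to $\mu(du):=\gamma e^{-\rho_0(u)}du$. Equation \eqref{heat} is an ordinary differential equation in $\ell^1(\Z)$ with locally Lipschitz right side, so it has a unique local solution. By variation of constants,
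\begin{equation}\label{duhamel}
\rho_x(s)=\int_0^sp_x(s-u)\,\mu(du).
\end{equation}
Thus $\rho\ge0$, the density of $\mu$ is at most $\gamma$, and $R(t)=\mu([0,t])\le\gamma t$. In particular the solution is global.

Since $q\le p_0$, we have $h_\mu\le\rho_0$ and hence $\int_{[0,t]}e^{h_\mu}d\mu\le\gamma t$. Lemma~\ref{L:mass}(i) with $L=\frac12\log t$ gives
\[
R(t)\le\big(m+o(1)\big)\sqrt t\log t.
\]
Conversely, fix $\theta>1$ and take $r$ as in \eqref{r}. Then $p_0\le\theta q+\one_{[0,r]}$, so \eqref{duhamel} gives $\rho_0\le\theta h_\mu+\gamma r$. Therefore
\[
\int_0^te^{-\theta h_\mu(s)}\,ds\le\gamma^{-1}e^{\gamma r}R(t)\le t^{1/2+o(1)}.
\]
Lemma~\ref{L:mass}(ii) with $\alpha=\theta$ and $b=1/2$ yields $\liminf_{t\to\infty}R(t)/(\sqrt t\log t)\ge m/\theta$. Letting $\theta\downarrow1$ proves \eqref{R}. \qed

\end{document}
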